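\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A Short Proof of the Arcsine Law for Markov Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M_n,S_n)_{n\ge0}$ be a nontrivial Markov random walk with a positive recurrent driving chain on a countable state space. Alsmeyer and Buckmann showed that the fraction of positive terms among $S_1,\dots,S_n$ has a generalized arcsine limit with parameter $\rho\in[0,1]$ if and only if $\Prob_i(S_n>0)$ tends to $\rho$ in Ces\`aro mean. They also obtained the equivalence with
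\[
\lim_{n\to\infty}\Prob_i(S_n>0)=\rho,
\]
assuming square-integrable return times when $0<\rho<1$. We give a short, elementary proof of their theorem, which also removes this assumption. Ladder variables, stable laws and local limit theorems are replaced by a Cauchy--Schwarz bound on the probability that a random walk crosses a level in a short time window.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the arcsine law of Alsmeyer and Buckmann \cite{AB}. Let $(M_n)_{n\ge0}$ be an irreducible, positive recurrent Markov chain on a countable set $\cS$, with transition probabilities $p_{jk}$ and stationary law $\pi$. Given the chain, let $X_1,X_2,\dots$ be independent real random variables, where $X_n$ has law $K_{M_{n-1}M_n}$ for a fixed family of distributions $(K_{jk})$. With $S_0:=0$ and $S_n:=X_1+\dots+X_n$, the sequence $(M_n,S_n)_{n\ge0}$ is a \emph{Markov random walk} (MRW) with \emph{driving chain} $(M_n)_{n\ge0}$. It is \emph{nontrivial} if there is no function $g:\cS\to\R$ such that $K_{jk}=\delta_{g(k)-g(j)}$ whenever $p_{jk}>0$.

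We write $\Prob_\lambda$ when $M_0$ has law $\lambda$, and $\Prob_i$ when $M_0=i$. Let $\tau_0(i)<\tau_1(i)<\dots$ be the times $n\ge0$ at which $M_n=i$, so that $\tau_0(i)=0$ under $\Prob_i$. Put
\[
N_n^{>}:=\sum_{k=1}^n\ind{S_k>0}\quad\text{and}\quad N_n^{\leqslant}:=n-N_n^{>}.
\]
For $0<\rho<1$, the generalized arcsine law $AS(\rho)$ has density proportional to $x^{\rho-1}(1-x)^{-\rho}$ on $(0,1)$. For $\rho\in\{0,1\}$ it is $\delta_\rho$. In all cases its mean is $\rho$, and $x\mapsto1-x$ maps it to $AS(1-\rho)$.

\begin{Theorem}[Arcsine law for MRWs]\label{thm}
For a nontrivial MRW with positive recurrent driving chain, $i\in\cS$ and $\rho\in[0,1]$, the following are equivalent, all limits being taken as $n\to\infty$.
\begin{itemize}
\item[(a)] $N_n^{>}/n\xrightarrow{d}AS(\rho)$ and $N_n^{\leqslant}/n\xrightarrow{d}AS(1-\rho)$ under $\Prob_i$.
\item[(b)] $n^{-1}\sum_{k=1}^n\Prob_i(S_{\tau_k(i)}>0)\to\rho$.
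\item[(c)] Spitzer condition: $n^{-1}\sum_{k=1}^n\Prob_i(S_k>0)\to\rho$.
\item[(d)] Strong Spitzer condition: $\Prob_i(S_n>0)\to\rho$.
\end{itemize}
If they hold for one $i\in\cS$, then they hold for every $i\in\cS$, with the same $\rho$.
\end{Theorem}

\begin{Rem}
This is \cite[Theorem 1.1]{AB}, except that (d) is derived there under the hypothesis $\Erw_i\tau_1(i)^2<\infty$ if $0<\rho<1$. Whether that hypothesis is needed is left open in \cite[Remark 1.7]{AB}. The earlier proof of (d) for $0<\rho<1$ uses a cyclic permutation identity for ladder epochs, attraction to a stable law, Gnedenko's local limit theorem and an estimate of Chow and Lai. It also treats periodic chains separately. None of these steps occurs below.
\end{Rem}

\begin{Rem}
For an ordinary random walk, (c)$\Rightarrow$(a) is due to Spitzer \cite{Spitzer}. The implication (c)$\Rightarrow$(d) is due to Doney \cite{Doney} for $0<\rho<1$ and to Bertoin and Doney \cite{BD} for $\rho\in\{0,1\}$. We use Spitzer's theorem but not the other two, which Section \ref{sec:d} reproves as the case of a one-point state space. Freedman \cite{Freedman} obtained an arcsine law for integrable additive functionals of the chain. For a class of additive functionals in continuous time, Berger, B\'ethencourt and Tardif \cite{BBT} prove the analogue of (b)$\Leftrightarrow$(c) for $0<\rho<1$ and leave that of (d) open.
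\end{Rem}

Besides standard facts on Markov chains, we quote three classical results. In the first two, $(T_n)_{n\ge0}$ is an ordinary random walk with $T_0=0$.
\begin{itemize}
\item[(F1)] If $n^{-1}\sum_{k=1}^n\Prob(T_k>0)\to\rho\in[0,1]$, then $n^{-1}\sum_{k=1}^n\ind{T_k>0}\xrightarrow{d}AS(\rho)$. See \cite[Theorem 7.1]{Spitzer}; for $\rho\in\{0,1\}$ this is just Markov's inequality.
\item[(F2)] If $\Prob(T_1=0)<1$, then $\Prob(|T_n|\le x)\to0$ for every $x\ge0$. This is clear for constant steps, and otherwise it is the decay of the concentration function \cite[Ch.~III]{Petrov}.
\item[(F3)] (Schnirelmann) If $A\subset\N$ satisfies $\inf_{n\ge1}|A\cap[1,n]|/n>0$, then there is an $h$ such that every positive integer is a sum of at most $h$ elements of $A$, repetitions allowed. See \cite[Ch.~7]{Nathanson} for the short counting proof.
\end{itemize}

Section \ref{sec:ac} deduces the equivalence of (a)--(c) and their independence of $i$ from one comparison of occupation times. Section \ref{sec:d} treats (d). Its main step is the crossing bound of Proposition \ref{prop:cross}.

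\section{Proof of Theorem \ref{thm}(a)--(c)}\label{sec:ac}

Fix $i\in\cS$, write $\tau_k$ for $\tau_k(i)$, and define
\[
T_k:=S_{\tau_k}-S_{\tau_0},\qquad
\chi_k:=\tau_k-\tau_{k-1},\qquad
R_k:=\max_{\tau_{k-1}<j\le\tau_k}|S_j-S_{\tau_{k-1}}|.
\]
By the strong Markov property, the triples $(T_k-T_{k-1},\chi_k,R_k)$, $k\ge1$, are i.i.d.\ and independent of $S_{\tau_0}$ under every $\Prob_\lambda$. Their law does not depend on $\lambda$, and $\mu:=\Erw_\lambda\chi_1=1/\pi_i<\infty$. In particular, $(T_k)_{k\ge0}$ is an ordinary random walk, and (b) says that it satisfies the hypothesis of (F1).

Nontriviality enters only through the following known fact (see \cite{ABfluct}), which makes (F2) applicable.

\begin{Lemma}\label{lem:nontrivial}
If the MRW is nontrivial, then $\Prob_i(T_1=0)<1$.
\end{Lemma}

\begin{proof}
Suppose that $T_1=0$ a.s., and consider only paths of the chain that have positive probability. Along any loop from $i$ to $i$, the kernels $K_{jk}$ convolve to $\delta_0$, so each of them is a point mass. Every transition lies on such a loop. Hence $K_{jk}=\delta_{a(j,k)}$ whenever $p_{jk}>0$, and $a$ sums to zero along these loops. Let $g(j)$ be the sum of $a$ along a path from $i$ to $j$. This is well defined, because two such paths can be closed by the same return path. Then $a(j,k)=g(k)-g(j)$, contrary to nontriviality.
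\end{proof}

The two error terms in the next proof also appear in \cite[Lemmas 2.3 and 2.4]{AB}. We estimate them without assuming any of (a)--(c) and for an arbitrary initial law, so that all implications follow together. Put $\widehat N_m:=\sum_{k=1}^m\ind{T_k>0}$.

\begin{Prop}\label{prop:compare}
For a nontrivial MRW, any initial law $\lambda$ and $m=m(n):=\lceil\pi_in\rceil$,
\[
\lim_{n\to\infty}\Erw_\lambda\left|\frac{N_n^{>}}{n}-\frac{\widehat N_{m}}{m}\right|=0.
\]
\end{Prop}

\begin{proof}
With $I_k:=\ind{T_{k-1}>0}$ and $U_k:=\sum_{\tau_{k-1}<j\le\tau_k}(\ind{S_j>0}-I_k)$, we have
\begin{equation}\label{eq:decomp}
N_{\tau_m}^{>}-\mu\sum_{k=1}^mI_k\ =\ N_{\tau_0}^{>}+\sum_{k=1}^mU_k+\sum_{k=1}^m(\chi_k-\mu)I_k.
\end{equation}
Note that $|U_k|\le\chi_k$, and that $U_k=0$ if $|T_{k-1}|>|S_{\tau_0}|+R_k$. Put $q_k(x):=\Prob_\lambda(|T_k|\le x)$. Independence, (F2) and dominated convergence give
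\[
\Erw_\lambda|U_k|\ \le\ \Erw_\lambda\big[\chi_1\,q_{k-1}(|S_{\tau_0}|+R_1)\big]\ \to\ 0\qquad(k\to\infty).
\]
For the last sum in \eqref{eq:decomp}, take $b>0$, write $\chi_k=\chi_k\wedge b+(\chi_k-b)^+$ and center both parts. The variables $(\chi_k\wedge b-\Erw_\lambda[\chi_1\wedge b])I_k$ are orthogonal and bounded by $b$. Therefore
\[
\frac1m\,\Erw_\lambda\left|\sum_{k=1}^m(\chi_k-\mu)I_k\right|\ \le\ \frac{b}{\sqrt m}+2\,\Erw_\lambda(\chi_1-b)^+,
\]
which tends to $0$ as $m\to\infty$ and then $b\to\infty$. So \eqref{eq:decomp} is $o(m)$ in probability.

Now $|\sum_{k=1}^mI_k-\widehat N_m|\le1$ and $\mu m/n\to1$. By the strong law, $|N_n^{>}-N_{\tau_m}^{>}|\le|n-\tau_m|=o(n)$ a.s. Thus $N_n^{>}/n-\widehat N_m/m\to0$ in probability, and also in $L^1$ because it is bounded by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(a)--(c)]
The sequence $m(n)$ is nondecreasing and takes every value in $\N$. Hence Proposition \ref{prop:compare} shows, for any $i$ and any $\lambda$, that (b) for the state $i$ is equivalent to
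\begin{equation}\label{eq:lambda}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\Prob_\lambda(S_k>0)=\rho.
\end{equation}
Since \eqref{eq:lambda} does not involve $i$, assertion (b) holds for all states or for none. The choice $\lambda=\delta_i$ gives (b)$\Leftrightarrow$(c). If (b) holds, then $\widehat N_m/m\xrightarrow{d}AS(\rho)$ by (F1), and Proposition \ref{prop:compare} yields (a). Finally, (a) gives $\Erw_iN_n^{>}/n\to\rho$ by boundedness, which is (c).
\end{proof}

\section{The strong Spitzer condition: Proof of Theorem \ref{thm}(d)}\label{sec:d}

Clearly (d) implies (c). It remains to derive (d) from (a)--(c).

\subsection{The case $0<\rho<1$}

We will show that, with high probability, $S_n$ has the same sign as all $T_k$ with $k$ near $\pi_in$. Then $\Prob_i(S_n>0)$ is close to an average of the numbers $\Prob_i(T_k>0)$, and (b) identifies the limit. The next two results concern an arbitrary ordinary random walk $(T_n)_{n\ge0}$ with $T_0=0$. Put
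\[
\rho_n:=\Prob(T_n>0)\quad\text{and}\quad c:=\inf_{n\ge1}\min\{\rho_n,1-\rho_n\}.
\]

\begin{Lemma}\label{lem:c}
If $n^{-1}\sum_{k=1}^n\rho_k\to\rho\in(0,1)$, then $c>0$.
\end{Lemma}

\begin{proof}
We have $\rho_1>0$, since otherwise all $\rho_n$ vanish. Let $a:=\min\{\rho_1,\rho/2\}$ and $A:=\{k\in\N:\rho_k\ge a\}$. Then $1\in A$ and $|A\cap[1,n]|\ge\sum_{k=1}^n\rho_k-\rho n/2$, so (F3) applies to $A$. Independence of the increments gives $\rho_{k+l}\ge\rho_k\rho_l$, and hence $\rho_n\ge a^h$ for all $n$. The same argument applies to $1-\rho_n=\Prob(T_n\le0)$.
\end{proof}

Say that the walk \emph{crosses $y$ during $[l,l+m]$} if the indicators $\ind{T_k>y}$, $l\le k\le l+m$, are not all equal. The averaging over blocks in the next proof is adapted from Peres's proof of the noise stability of weighted majority \cite{Peres}. The last step is the usual argument for L\'evy's maximal inequality.

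\begin{Prop}\label{prop:cross}
If $c>0$, then for all $y\in\R$ and $l,m\in\N$,
\[
\Prob\big((T_k)\text{ crosses $y$ during }[l,l+m]\big)\ \le\ \frac{1}{2c^2}\sqrt{\frac ml}.
\]
\end{Prop}

\begin{proof}
Put
\[
J:=\ind{T_l>y},\qquad J':=\ind{T_{l+m}>y},\qquad Z:=\ind{T_{l+m}-T_l>0}-\rho_m.
\]
If $J'>J$, then $Z=1-\rho_m\ge c$. If $J'<J$, then $Z=-\rho_m\le-c$. Moreover, $Z$ is centered and independent of $J$. Hence
\[
c\,\Prob(J\ne J')\ \le\ \Erw[(J'-J)Z]\ =\ \Erw[J'Z].
\]
Let $r:=\lfloor l/m\rfloor+1$, so that $l<rm\le l+m$. The variables $Z_j:=\ind{T_{jm}-T_{(j-1)m}>0}-\rho_m$, $1\le j\le r$, are independent and centered, with variance at most $1/4$. As $J'$ is a symmetric function of the first $l+m$ increments, $\Erw[J'Z]=\Erw[J'Z_j]$ for each $j$. By Cauchy--Schwarz,
\begin{equation}\label{eq:endpoints}
c\,\Prob(J\ne J')\ \le\ \frac1r\,\Erw\big[J'(Z_1+\dots+Z_r)\big]\ \le\ \frac{1}{2\sqrt r}\ \le\ \frac12\sqrt{\frac ml}.
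\end{equation}

Now let $\nu$ be the first $k>l$ with $\ind{T_k>y}\ne J$. On $\{\nu=k\}$, where $k\le l+m$, we have $J'\ne J$ provided that $T_{l+m}-T_k\le0$ in the case $J=1$, or $T_{l+m}-T_k\ge0$ in the case $J=0$. Each of these two events is independent of $T_0,\dots,T_k$ and has probability at least $c$. Thus $\Prob(J\ne J')\ge c\,\Prob(\nu\le l+m)$, and the claim follows from \eqref{eq:endpoints}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(d) for $0<\rho<1$]
Work under $\Prob_i$ with the embedded walk $T_k=S_{\tau_k}$. By (b) and Lemma \ref{lem:c}, this walk has $c>0$. Let $\Lambda(n):=\max\{k:\tau_k\le n\}$, so that $\Lambda(n)/n\to\pi_i$ a.s. Decomposing according to the last visit to $i$ up to time $n$, we get for every $x>0$
\begin{equation}\label{eq:tight}
\begin{split}
\Prob_i(|S_n-T_{\Lambda(n)}|>x)
&=\sum_{j=0}^n\Prob_i(M_{n-j}=i)\,\Prob_i(\chi_1>j,\ |S_j|>x)\\
&\le\sum_{j\ge0}\Prob_i(\chi_1>j,\ R_1>x)\ =\ \Erw_i\big[\chi_1\ind{R_1>x}\big].
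\end{split}
\end{equation}
Fix $x>0$ and $\delta\in(0,1)$, and put $l:=\lceil(1-\delta)\pi_in\rceil$ and $m:=\lceil2\delta\pi_in\rceil$. Let $G_n$ be the event that
\[
l\le\Lambda(n)\le l+m,\qquad |T_l|>x,\qquad |S_n-T_{\Lambda(n)}|\le x,
\]
and that $(T_k)$ crosses neither $x$ nor $-x$ during $[l,l+m]$. On $G_n$ there are two possibilities. Either $T_k>x$ throughout this window and $S_n>0$, or $T_k\le-x$ throughout and $S_n\le0$. Consequently,
\[
\left|\Prob_i(S_n>0)-\frac1m\sum_{k=l+1}^{l+m}\Prob_i(T_k>0)\right|\ \le\ \Prob_i(G_n^c).
\]
The average on the left tends to $\rho$ by (b), because $l=O(m)$. The first two conditions defining $G_n$ hold with probability tending to $1$, by the limit of $\Lambda(n)/n$ and by (F2). The others are controlled by \eqref{eq:tight} and Proposition \ref{prop:cross}. This gives
\[
\limsup_{n\to\infty}|\Prob_i(S_n>0)-\rho|\ \le\ \Erw_i\big[\chi_1\ind{R_1>x}\big]+\frac1{c^2}\sqrt{\frac{2\delta}{1-\delta}}.
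\]
Since $\Erw_i\chi_1<\infty$, the right side tends to $0$ as $x\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{The case $\rho\in\{0,1\}$}

Here it is enough to split $S_n$ into two parts and use stationarity. A splitting argument in the same spirit is known for L\'evy processes; see \cite{BD} and \cite[Ch.~7]{DoneyBook}.

\begin{proof}[Proof of Theorem \ref{thm}(d) for $\rho\in\{0,1\}$]
Let $B:=(0,\infty)$ if $\rho=0$ and $B:=(-\infty,0]$ if $\rho=1$, and put $a_n:=\Prob_\pi(S_n\in B)$. By \eqref{eq:lambda} with $\lambda=\pi$, we have $\sum_{k=1}^na_k=o(n)$. If $S_n\in B$ and $0<k<n$, then $S_k\in B$ or $S_n-S_k\in B$. The increments are stationary under $\Prob_\pi$, so $a_n\le a_k+a_{n-k}$. Averaging over $k$ yields
\[
\pi_i\,\Prob_i(S_n\in B)\ \le\ a_n\ \le\ \frac{2}{n-1}\sum_{k=1}^{n-1}a_k\ \to\ 0,
\]
which is (d).
\end{proof}

\begin{Rem}
The argument for $\rho=1$ in \cite[Subsection 3.2]{AB} goes through the stronger claim that $\Prob_i(S_k>0\text{ for all }\tau_{2n}\le k\le\tau_{rn})\to1$ for each integer $r>2$. We avoid this claim because it can fail. Let the chain on $\{0,1,2,\dots\}$ leave $0$ according to $\Prob_0(M_1\ge j)=j^{-1/2}$, $j\ge1$, and return to $0$ at the next step. Take $X_n=1+M_{n-1}-M_n$ and $i=0$. Under $\Prob_0$ we have $S_n=n-M_n$ and $S_{\tau_n}=\tau_n=2n$, so $\rho=1$. But the probability above is at most $(1-(6n)^{-1/2})^n$, which tends to $0$.
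\end{Rem}

\begin{thebibliography}{99}

\bibitem{AB}
G.~Alsmeyer and F.~Buckmann.
An arcsine law for Markov random walks.
arXiv:1703.00316, 2017. All references are to the arXiv version.

\bibitem{ABfluct}
G.~Alsmeyer and F.~Buckmann.
Fluctuation theory for Markov random walks.
arXiv:1608.08377, 2016.

\bibitem{BBT}
Q.~Berger, L.~B\'ethencourt and C.~Tardif.
Persistence problems for additive functionals of one-dimensional Markov processes.
arXiv:2304.09034, 2023.

\bibitem{BD}
J.~Bertoin and R.~A. Doney.
Spitzer's condition for random walks and L\'evy processes.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33:167--178, 1997.

\bibitem{Doney}
R.~A. Doney.
Spitzer's condition and ladder variables in random walks.
\emph{Probab. Theory Related Fields} 101:577--580, 1995.

\bibitem{DoneyBook}
R.~A. Doney.
\emph{Fluctuation Theory for L\'evy Processes}.
Lecture Notes in Mathematics 1897. Springer, 2007.

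\bibitem{Freedman}
D.~A. Freedman.
An arcsine law for Markov chains.
\emph{Proc. Amer. Math. Soc.} 14:680--684, 1963.

\bibitem{Nathanson}
M.~B. Nathanson.
\emph{Additive Number Theory: The Classical Bases}.
Graduate Texts in Mathematics 164. Springer, 1996.

\bibitem{Peres}
Y.~Peres.
Noise stability of weighted majority.
arXiv:math/0412377, 2004.

\bibitem{Petrov}
V.~V. Petrov.
\emph{Sums of Independent Random Variables}.
Springer, 1975.

\bibitem{Spitzer}
F.~Spitzer.
A combinatorial lemma and its application to probability theory.
\emph{Trans. Amer. Math. Soc.} 82:323--339, 1956.

\end{thebibliography}

\end{document}
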